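\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[A short proof for optimal LRC via elliptic curves]{A short proof of the existence of optimal locally repairable codes via elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\mL}{\mathcal{L}}

\begin{document}

\begin{abstract}
Li, Ma and Xing showed that there are optimal $q$-ary locally repairable codes of length close to $q+2\sqrt q$ with locality $2,3,5,7,11$ or $23$. Their proof and its later extensions rely on automorphism groups of elliptic curves, on ramification theory and on specially chosen bases of functions.

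We give a short proof that needs none of these. Every function of degree $r+1$ on an elliptic curve yields optimal codes on its split fibres, and locality follows from one division. For odd $r$, a suitable function comes from a pigeonhole argument in the group of rational points. The proof covers all cases at full length, including locality $11$ in characteristic $2$, which the original argument does not reach. It also extends the result to every finite field and every odd $r$ with $3\le r\le 4\sqrt q-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In a distributed storage system, a lost symbol should be recoverable from a few of the surviving ones. A code in which $r$ other symbols always suffice is called a locally repairable code with \emph{locality} $r$. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} proved that a linear $[n,k,d]$ code with locality $r$ satisfies the Singleton-type bound
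\begin{equation}\label{eq:1}
d\le n-k-\left\lceil \frac kr\right\rceil+2 .
\end{equation}
The code is called \emph{optimal} when equality holds.

\subsection{Known results}
Tamo and Barg \cite{TB14} built optimal codes of length at most $q$ from polynomials that are constant on many sets of size $r+1$. Jin, Ma and Xing \cite{JMX20} reached length $q+1$. Barg et al.\ \cite{BHHMV17} found longer optimal codes of small distance, and also constructed non-optimal codes from translations of elliptic curves.

Li, Ma and Xing \cite{LMX19} obtained optimal codes of length close to $q+2\sqrt q$ and of large distance. They find maximal elliptic curves, compute their automorphism groups, and pass to the fixed field of a subgroup of order $r+1$. They bound the ramification by the Hurwitz formula. They then choose functions $w_0,\dots,w_{r-1}$ with prescribed poles, prove them independent over the fixed field, and show that certain $r\times r$ matrices of their values are invertible. Locality $2$ has a separate construction.

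Ma and Xing \cite{MX23} enlarged the subgroups by translations. From a curve with $N$ points and a divisor $s$ of $N$, they obtain locality $2s-1$ with up to $\lceil N/2s\rceil-2$ repair groups \cite[Proposition 4.6]{MX23}. Huang and Zhao \cite{HZ26} applied this method to two families of ordinary curves, and further extensions appear in \cite{GSF25,ZZ25}. These treatments keep the fixed field and the auxiliary functions. Longer codes are known for particular localities, from surfaces \cite{SVV21} and from curves of genus two \cite{HZ25}.

\subsection{Our main results}
We reprove the two main theorems of \cite{LMX19}. In both, $q=p^a$ with $p$ prime and $a>0$ even.

\begin{theorem}\label{thm:1.1}
Suppose that $p=3$ or $p\equiv 2\pmod 3$. Whenever $0\le t<\ell\le\left\lfloor\frac{q+2\sqrt q}{3}\right\rfloor$, there is an optimal $q$-ary $[3\ell,\,2t+1,\,3\ell-3t]$ code with locality $2$.
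\end{theorem}

\begin{theorem}\label{thm:1.2}
Suppose that one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $r=3$, and $p=2$ or $p\equiv 3\pmod 4$;
\item[{\rm (ii)}] $r=5$, and $p=3$ or $p\equiv 2\pmod 3$;
\item[{\rm (iii)}] $r=7$ and $p=2$;
\item[{\rm (iv)}] $r=11$, and $p=2$ or $3$;
\item[{\rm (v)}] $r=23$ and $p=2$.
\end{itemize}
Whenever $1\le t<\ell\le\left\lfloor\frac{q+2\sqrt q-r-2}{r+1}\right\rfloor$, there is an optimal $q$-ary
$[n=(r+1)\ell,\ r(t-1)+1,\ n-(t-1)(r+1)]$ code with locality $r$.
\end{theorem}

The five cases need not be separated. They all follow from the next statement, which has no condition on the field.

\begin{theorem}\label{thm:1.3}
Let $q$ be any prime power and let $r$ be odd with $3\le r\le 4\sqrt q-1$. Whenever $0\le m<\ell\le \frac{q+2\sqrt q+1}{r+1}-\frac12$, there is an optimal $q$-ary $[(r+1)\ell,\ rm+1,\ (r+1)(\ell-m)]$ code with locality $r$.
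\end{theorem}

Two observations shorten the proof. First, if $z$ has degree $r+1$ and pole divisor $D$, then locality on a fibre $z=\beta$ follows by dividing an element of $\mL(D)$ by $z-\beta$. This needs no Galois extension, basis or determinant, and it treats $r=2$ and odd $r$ alike. Second, if we use a reflection $P\mapsto R\ominus P$ with $R$ chosen by the pigeonhole principle, then the fibres cover all but fewer than $r+1$ rational points. So there is no ramification to estimate.

\begin{rmk}\label{rmk:1}
\begin{itemize}
\item[(i)] Several ingredients come from earlier work. Our evaluation space is that of \cite{LMX19}, written without a basis, and their locality proof also ends with the fact that no function has just one simple pole. Our dimension count is a case of the classical base-point-free pencil trick. Lemma \ref{lem:3.1} condenses the twisting argument of \cite[Section 3]{LMX19}. Combining translations with an involution is due to \cite{MX23}, and ordinary curves are used in \cite{HZ26}. With one or two fewer repair groups, Theorem \ref{thm:1.3} would follow from \cite[Proposition 4.6]{MX23} and Lemma \ref{lem:3.2}.
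\item[(ii)] In the arXiv version of \cite{LMX19}, only case (i) of Theorem \ref{thm:1.2} is written out. For $(p,r)=(2,11)$ the same method would need a group of $12$ automorphisms fixing the origin. No such group exists: in characteristic $2$ the full group has order $2$ or is ${\rm SL}_2(\F_3)$, which has no subgroup of index $2$. Our proof includes this case.
\item[(iii)] Beyond textbook facts and \eqref{eq:1}, we quote only the Deuring--Waterhouse theorem on the possible numbers of points, which is also quoted in \cite{LMX19}. Remark \ref{rmk:2} shows how to avoid it in every case of Theorem \ref{thm:1.2} except $(p,r)=(2,11)$.
\end{itemize}
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:2} lists the standard facts that we use. Section \ref{sec:3} supplies the curves. Section \ref{sec:4} constructs the codes and proves the three theorems.

\section{Preliminaries}\label{sec:2}

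\subsection{Locally repairable codes}
All our codes are linear, so the usual definition takes the following form.

\begin{defn}
A linear code has \emph{locality} $r$ if for each coordinate $i$ there is a set $I$ of at most $r$ other coordinates such that every codeword vanishing on $I$ also vanishes at $i$.
\end{defn}

Indeed, two codewords that agree on $I$ then agree at $i$.

\subsection{Elliptic curves over finite fields}
Let $\fE$ be an elliptic curve over $\F_q$, where $q$ is a power of the prime $p$. Functions and divisors are always defined over $\F_q$. We write $\oplus$ and $\ominus$ for the operations in the group $\fE(\F_q)$, and we identify a set of rational points with the divisor that is their sum. Each translation $P\mapsto P\oplus T$ with $T\in\fE(\F_q)$ is an automorphism of the curve over $\F_q$.

The \emph{degree} of a nonconstant function $z$ is the degree of its pole divisor $(z)_\infty$. It is also the degree of the zero divisor of $z-\beta$, for every $\beta\in\F_q$. For a divisor $D$, put $\mL(D)=\{f\ne0:(f)\ge -D\}\cup\{0\}$. We use the following textbook facts \cite[Chapters II, III and V]{Si09}.

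\begin{itemize}
\item[(F1)] (Riemann--Roch) If $\deg D\ge1$, then $\dim\mL(D)=\deg D$. In particular, $\mL(P)=\F_q$ for every rational point $P$.
\item[(F2)] (Group law) For rational points $P_1,P_2,Q_1,Q_2$, the divisor $P_1+P_2-Q_1-Q_2$ is principal if and only if $P_1\oplus P_2=Q_1\oplus Q_2$.
\item[(F3)] (Hasse) We have $|\fE(\F_{q^j})|=q^j+1-\lambda^j-\bar\lambda^j$ for all $j\ge1$, where $\lambda$ is a complex number with $|\lambda|=\sqrt q$.
\end{itemize}

The classical converse to Hasse's bound is due to Deuring \cite{De41}; see Waterhouse \cite[Theorem 4.1]{Wa69}.

\begin{itemize}
\item[(F4)] If $N$ is an integer with $|N-q-1|\le2\sqrt q$ and $N\not\equiv1\pmod p$, then some elliptic curve over $\F_q$ has exactly $N$ rational points.
\end{itemize}

\section{Elliptic curves with many points}\label{sec:3}

The first lemma serves for locality $2$, and the second for odd locality.

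\begin{lemma}\label{lem:3.1}
Let $q=p^a$ with $a$ even. Let either $g(x)=x^3+1$ and $p\equiv2\pmod3$, or $g(x)=x^3+x$ and $p\equiv3\pmod4$. Then for some $c\in\F_q$ the equation
\[
cy^2=g(x)\quad(p\text{ odd},\ c\neq0),\qquad\qquad y^2+y+c=g(x)\quad(p=2)
\]
defines an elliptic curve with $q+2\sqrt q$ affine rational points.
\end{lemma}

\begin{proof}
These cubics are nonsingular and have one point at infinity. Start with $c=1$ if $p$ is odd, and with $c=0$ if $p=2$. This curve has $p$ affine points over $\F_p$. In the first case this holds because $g$ permutes $\F_p$, and in the second because $g(-x)=-g(x)$ and $-1$ is a non-square. So (F3) over $\F_p$ holds with $\lambda=\sqrt{-p}$, and the curve has $q\pm2\sqrt q$ affine points over $\F_q$.

If the sign is minus, change $c$ to a non-square of $\F_q$ for odd $p$, or to an element of absolute trace $1$ for $p=2$. Above each $x\in\F_q$, the old and the new curve together have exactly two rational points. Hence the new curve has $2q-(q-2\sqrt q)=q+2\sqrt q$ affine rational points.
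\end{proof}

\begin{lemma}\label{lem:3.2}
Let $q$ be any prime power and let $s\le2\sqrt q$ be a positive integer. Then there is an elliptic curve over $\F_q$ whose number $N$ of rational points satisfies $s\mid N$ and $N>q+2\sqrt q+1-2s$.
\end{lemma}

\begin{proof}
The interval $(q+2\sqrt q+1-2s,\ q+2\sqrt q+1]$ contains two consecutive multiples of $s$, and both lie within $2\sqrt q$ of $q+1$. They are not both $1$ modulo $p$, since otherwise $p$ would divide their difference $s$ and hence both of them. Apply (F4).
\end{proof}

\section{Construction of locally repairable codes via elliptic curves}\label{sec:4}

\subsection{A general construction via one function}
Let $z$ be a function of degree $r+1$ on $\fE$. A \emph{block} of $z$ is a set of $r+1$ rational points on which $z$ is constant, the value $\infty$ being allowed. A block is necessarily a whole fibre of $z$, with all multiplicities equal to one. In particular, distinct blocks are disjoint.

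\begin{prop}\label{prop:4.1}
Suppose that a function $z$ of degree $r+1\ge3$ on an elliptic curve over $\F_q$ has distinct blocks $B_1,\dots,B_\ell$. Then for $0\le m<\ell$ there is an optimal $q$-ary $[(r+1)\ell,\ rm+1,\ (r+1)(\ell-m)]$ code with locality $r$.
\end{prop}

\begin{proof}
Let $\beta_i$ be the value of $z$ on $B_i$. By (F3), $\ell\le(q+2\sqrt q+1)/3<q+1$. So if some $\beta_i$ is $\infty$, then some $\gamma\in\F_q$ is not among the $\beta_i$, and we replace $z$ by $1/(z-\gamma)$. Thus we may assume that all $\beta_i$ are finite. With $D=(z)_\infty$ we then have
\[
(z-\beta_i)=B_i-D .
\]
Write $\mL(D)=\F_q\oplus W$, so that $\dim W=r$ by (F1), and put
\[
V=\F_q+W+zW+\dots+z^{m-1}W\subseteq\mL(mD).
\]
Our code consists of the values of the functions in $V$ at the $n=(r+1)\ell$ points of $B_1\cup\dots\cup B_\ell$.

\emph{Dimension.} A nonzero $w\in W$ is nonconstant, so it has a pole in the support of $D$. Hence $z^jw\notin\mL(jD)$, whereas all the summands before $z^jW$ lie in $\mL(jD)$. The sum is therefore direct, and $\dim V=rm+1$.

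\emph{Distance.} A nonzero $f\in\mL(mD)$ has at most $m(r+1)<n$ zeros. So evaluation is injective, $k=rm+1$, and $d\ge n-m(r+1)$.

\emph{Locality.} Let $P\in B_i$, and let $f\in V$ vanish on $B_i\setminus\{P\}$. Replacing each factor $z^j$ by $\beta_i^j$ gives a function $f_i\in\mL(D)$ that agrees with $f$ on $B_i$. Then $f_i\in\mL(D-B_i+P)$, that is,
\[
\frac{f_i}{z-\beta_i}\in\mL(P)=\F_q .
\]
So $f_i$ is a constant multiple of $z-\beta_i$, and $f(P)=f_i(P)=0$.

Finally, the right side of \eqref{eq:1} is $n-(rm+1)-(m+1)+2=n-m(r+1)$. Hence $d$ has this value and the code is optimal.
\end{proof}

It remains to find functions with many blocks.

\subsection{Locality $r=2$}
Here the coordinate $y$ will do.

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Take the curve of Lemma \ref{lem:3.1}, with $g=x^3+x$ if $p=3$ and $g=x^3+1$ otherwise. The function $y$ has degree $3$. Let $(\alpha,\beta)$ be an affine rational point.

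If $p=3$, then $g$ is additive and has three roots $b$ in $\F_9\subseteq\F_q$, so the points $(\alpha+b,\beta)$ form a block of $y$. If $p\equiv2\pmod3$, then $\F_q$ contains three cube roots of unity $\omega$, so the points $(\omega\alpha,\beta)$ form a block unless $\alpha=0$. In either case the blocks cover all but at most two of the $q+2\sqrt q$ affine rational points. Their number is therefore at least $\left\lceil\frac{q+2\sqrt q-2}{3}\right\rceil=\left\lfloor\frac{q+2\sqrt q}{3}\right\rfloor$. Apply Proposition \ref{prop:4.1} with $m=t$.
\end{proof}

\subsection{Odd locality}
The blocks will be unions of two cosets of a subgroup.

\begin{prop}\label{prop:4.2}
Let $\fE/\F_q$ have $N$ rational points, where $s\mid N$ and $N\ge4s$. Then some function of degree $2s$ on $\fE$ has $\lfloor N/2s\rfloor$ blocks.
\end{prop}

\begin{proof}
Choose a subgroup $H$ of order $s$ in the abelian group $\fE(\F_q)$, and let $A=\fE(\F_q)/H$. Since doubling maps the finite set $A$ to itself, some class $R\oplus H$ has at most one preimage. Put $P'=R\ominus P$. Then $P\mapsto P'$ induces an involution of $A$ with at most one fixed point, and hence with $\lfloor N/2s\rfloor\ge2$ orbits of size two. These orbits give disjoint sets of $2s$ points,
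\[
B(P)=(P\oplus H)\cup(P'\oplus H).
\]
Fix two of these sets, $B(P_0)$ and $B(P_\infty)$. By (F2) there is a function $u$ with
\[
(u)=P_0+P_0'-P_\infty-P_\infty'.
\]
It satisfies $u(P')=u(P)$ for every rational point $P$. This is clear at the poles. For any other $P$, the divisor of $u-u(P)$ is $P+Q-P_\infty-P_\infty'$ for some rational point $Q$, and (F2) gives $Q=P'$.

Define the function $z$ by
\[
z(P)=\prod_{T\in H}u(P\oplus T).
\]
Its divisor is $B(P_0)-B(P_\infty)$. So $z$ has degree $2s$, and these two sets are blocks. At a rational point $P$ outside them, all the factors are finite. Clearly $z(P\oplus T)=z(P)$ for $T\in H$. Also $z(P')=z(P)$, because $u(P'\oplus T)=u((P\ominus T)')=u(P\ominus T)$. Hence each of our $\lfloor N/2s\rfloor$ sets is a block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
For $\ell=1$ take the repetition code. For $\ell\ge2$, put $s=(r+1)/2\le2\sqrt q$ and take the curve of Lemma \ref{lem:3.2}. The bound on $\ell$ gives
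\[
2s\ell\le q+2\sqrt q+1-s<N+s .
\]
Since $s$ divides both $2s\ell$ and $N$, it follows that $2s\ell\le N$. Now apply Propositions \ref{prop:4.2} and \ref{prop:4.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
The range of $\ell$ lies within that of Theorem \ref{thm:1.3}, which we apply with $m=t-1$. We only have to check that $r+1\le4\sqrt q$. If $\sqrt q\ge6$, this holds because $r\le23$. If $\sqrt q<6$, then $\ell\ge2$ gives $3(r+1)<q+2\sqrt q<8\sqrt q$.
\end{proof}

\begin{ex}
Let $q=64$ and $r=11$. By (F4) there is a curve with $78$ points, and Proposition \ref{prop:4.2} with $s=6$ gives six blocks. We obtain optimal $[72,\,11m+1,\,72-12m]$ codes with locality $11$ for $0\le m\le5$. Theorem \ref{thm:1.2} asks only for length $60$.
\end{ex}

\begin{rmk}\label{rmk:2}
The proofs are now complete. We add that, except for $(p,r)=(2,11)$, Theorem \ref{thm:1.2} also follows from Lemma \ref{lem:3.1} and Proposition \ref{prop:4.1} alone, with explicit equations and without (F4). Each row below gives a group $\Gamma$ of $(r+1)/2$ affine maps of the $x$-line, induced by automorphisms that appear in \cite{LMX19}. It also gives a $\Gamma$-invariant polynomial $z$ of degree $(r+1)/2$ in $x$, which has degree $r+1$ on the curve.
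\[
\begin{array}{c|c|c|l|c|c}
r&p&g&\Gamma&z&e\\ \hline
3&2&x^3+1&x+b,\ \ b\in\F_2&x^2+x&0\\
3&3\bmod4&x^3+x&\pm x&x^2&3\\
5&3&x^3+x&x+b,\ \ g(b)=0&x^3+x&3\\
5&2\bmod3&x^3+1&\omega x,\ \ \omega^3=1&x^3&5\\
7&2&x^3+1&x+b,\ \ b\in\F_4&x^4+x&0\\
11&3&x^3+x&\pm x+b,\ \ g(b)=0&(x^3+x)^2&3\\
23&2&x^3+1&\omega x+b,\ \ \omega^3=1,\ b\in\F_4&(x^4+x)^3&8
\end{array}
\]
The group $\Gamma$ preserves the set $S$ of $x\in\F_q$ that lie below two rational points. For odd $p$, it multiplies $g$ by $\pm1$, which is a square in $\F_q$. For $p=2$, we have $g(\omega x)=g(x)$, and $g(x+b)-g(x)=(b^2x)^2+b^2x+b^3$ has absolute trace $0$ for $b\in\F_4$.

So the points above any orbit of size $|\Gamma|$ in $S$ form a block of $z$. An affine rational point is left out only if $p$ is odd and $y=0$, or if its $x$-coordinate is fixed by a nontrivial element of $\Gamma$. There are at most $e$ such points, with $e$ as in the table. In every row $e\le r+2$, so $z$ has at least $(q+2\sqrt q-r-2)/(r+1)$ blocks.
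\end{rmk}

\end{document}
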